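# A necessary and sufficient condition for Lane–Emden systems with Hardy potential and measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkikas and Nguyen characterized the interior and boundary measures for which $-\Delta u-\mu\delta^{-2}u=u^p+\tau$ is solvable. For the corresponding system with exponents $p,q$ they obtained only sufficient conditions. We give a necessary and sufficient condition for the system for all $p,q>0$ with $pq\neq1$ and for arbitrary nonnegative interior and boundary measures. The result is new also for $\mu=0$. In $\mathbb R^N$ it removes, for the Laplacian, the restriction $p<N/(N-2)$ from the criterion of Bidaut-Véron, Q.-H. Nguyen and Véron.

## 1. Introduction

### 1.1. The problem

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded $C^2$ domain. Put $X=\overline\Omega$, $D=\operatorname{diam}\Omega$ and $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. Let $L_\mu=\Delta+\mu\delta^{-2}$ with $0\le\mu\le\frac14$. As in [GN], assume that the first eigenvalue of $-L_\mu$ is positive. Put $\alpha=\frac12(1+\sqrt{1-4\mu})$.

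All measures and solutions are nonnegative. Balls are taken in $X$, and $\gamma_E$ is the restriction of a measure $\gamma$ to $E$. Constants in $\lesssim$ and $\approx$ depend only on $\Omega$, $\mu$ and the exponents.

We study
$$-L_\mu u=v^p+\tau,\qquad -L_\mu v=u^q+\tilde\tau\quad\text{in }\Omega,\qquad \operatorname{tr}u=\nu,\quad \operatorname{tr}v=\tilde\nu. \tag{1.1}$$
By symmetry we assume $p\le q$. The data are encoded by two finite measures on $X$:
$$\xi=\delta^\alpha\tau+\nu,\qquad \eta=\delta^\alpha\tilde\tau+\tilde\nu .$$
Let $\mathbb G$ and $\mathbb K$ be the Green and Martin operators, and set $\mathbb P\gamma=\mathbb G[\delta^{-\alpha}\gamma_\Omega]+\mathbb K[\gamma_{\partial\Omega}]$. By [GN, Proposition D], $(u,v)$ is a weak solution of (1.1) if and only if $u^q,v^p\in L^1(\Omega;\delta^\alpha)$ and
$$u=\mathbb G[v^p]+\mathbb P\xi,\qquad v=\mathbb G[u^q]+\mathbb P\eta. \tag{S}$$
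We use only the following estimates of the kernels ([GN, (2.3), (2.4)]; they are classical for $\mu=0$):
$$G(x,y)\approx\min\Big\{\frac1{|x-y|^{N-2}},\frac{\delta(x)^\alpha\delta(y)^\alpha}{|x-y|^{N-2+2\alpha}}\Big\},\qquad K(x,y)\approx\frac{\delta(x)^\alpha}{|x-y|^{N-2+2\alpha}}. \tag{1.2}$$

For $s>0$ let $d\sigma_s=\delta^{\alpha(s+1)}dx$ on $\Omega$. For $\beta>0$, $s>1$ and $s'=s/(s-1)$, define
$$N_\beta(x,y)=\int_{|x-y|}^{2D}\frac{r^{\beta-N}}{\max\{r,\delta(x),\delta(y)\}^{2\alpha}}\frac{dr}r,\qquad N_\beta\gamma(x)=\int_XN_\beta(x,y)\,d\gamma(y),$$
$$\operatorname{Cap}_{\beta,s}(E)=\inf\Big\{\int f^{s'}d\sigma_s:\ f\ge0,\ N_\beta(f\sigma_s)\ge1\text{ on }E\Big\},$$
$$W_{\beta,s}\gamma(x)=\int_0^{2D}\Big(\frac{\gamma(B(x,r))}{r^{N-\beta s'}(r+\delta(x))^\alpha}\Big)^{s-1}\frac{dr}r,\qquad \mathcal E_{\beta,s}(\gamma)=\int_X W_{\beta,s}\gamma\,d\gamma .$$
Let $[\gamma]_{\beta,s}$ be the least $A$ such that $\gamma(E)\le A\operatorname{Cap}_{\beta,s}(E)$ for all Borel $E\subset X$, and $\infty$ if there is none. Since $N_\beta\gtrsim1$, we have $\gamma(X)\lesssim[\gamma]_{\beta,s}$.

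The capacity $\operatorname{Cap}_{2,p}$ is comparable to the one in [GN, (1.25)]. As in [BHNV], $\operatorname{Cap}^{\partial\Omega}_{\vartheta,s'}$ denotes the $(\vartheta,s')$-Bessel capacity of $\mathbb R^{N-1}$, transferred to $\partial\Omega$ by summing over finitely many charts.

### 1.2. Previous results

**One equation.** Let $p>1$. Theorem C of [GN] says that $-L_\mu u=u^p+t\tau$, $\operatorname{tr}u=t\nu$ is solvable for small $t>0$ if and only if
$$\delta^\alpha\tau\le C\operatorname{Cap}_{2,p}\qquad\text{and}\qquad \nu\le C\operatorname{Cap}^{\partial\Omega}_{1-\alpha+\frac{1+\alpha}p,\,p'}.$$
It builds on Kalton–Verbitsky [KV], Bidaut-Véron–Yarur [BY] and [BHNV].

**The system (1.1).** Two sufficient conditions for solvability with small data are given in [GN].

- Theorem E, which follows [BY], assumes $q\frac{p+1}{q+1}<\frac{N+\alpha}{N+\alpha-2}$ and $\mathbb P\xi+\mathbb K\tilde\nu\in L^q(\delta^\alpha)$.
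- Theorem F assumes that $p,q>1$ and that all four measures satisfy the scalar conditions for both exponents.

The later papers [BN, BMN] study existence and multiplicity in subcritical ranges.

**Systems without potential or boundary data.** The strongest result I know is due to Bidaut-Véron, Q.-H. Nguyen and Véron [BNV, Theorem A]. Let $pq>1$ and $I_2=(-\Delta)^{-1}$. If $-\Delta u=v^p+\xi$, $-\Delta v=u^q+\eta$ is solvable in $\mathbb R^N$, then
$$\eta(E)+\int_E(I_2\xi)^q\,dx\le C\operatorname{Cap}_{I_{2+2/p},\,(pq)'}(E)\quad\text{for all Borel }E, \tag{1.3}$$
where the capacity is the Riesz capacity. They prove the converse for finite measures and small $C$, **provided that $p<N/(N-2)$**. In bounded domains they take zero boundary values, and their necessary condition holds only on compact subsets. They also treat quasilinear and Hessian operators, which we do not consider.

### 1.3. New results

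**Theorem 1.** Let $0<p<q$, $m=pq>1$ and $\beta=2+2/p$. Let $\xi,\eta$ be finite measures on $X$, not both zero, and put
$$\omega=\eta+\delta^\alpha(\mathbb P\xi)^q\,dx,\qquad \omega^\sharp=\eta+(W_{2,q}\xi)\,\xi .$$
Let $t^*$ be the supremum of those $t\ge0$ for which (S) is solvable with data $(t^{1/q}\xi,t\eta)$. Then $1/t^*$ is comparable to each of
$$A_1=[\omega]_{\beta,m},\qquad A_2=[\omega^\sharp]_{\beta,m},$$
$$A_3=\sup_{\text{balls }B}\Big(\frac{\mathcal E_{\beta,m}(\omega_B)}{\omega(B)}\Big)^{\frac1{m-1}},\qquad A_4=\Big\|\frac{\mathbb G\big[(\mathbb G[(\mathbb P\omega)^p])^q\big]}{\mathbb P\omega}\Big\|_{L^\infty(\Omega)}^{\frac1{m-1}}.$$
Here $A_3=A_4=\infty$ by convention if $\omega(X)=\infty$. A solution exists exactly for $0\le t\le t^*$.

If $A_1\le c(\Omega,\mu,p,q)$, then (S) has a minimal solution, and it satisfies
$$v\approx\mathbb P\omega,\qquad u\approx\mathbb P\xi+\mathbb G[(\mathbb P\omega)^p]. \tag{1.4}$$

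Unlike $\omega$, the measure $\omega^\sharp$ is carried by the same set as the data. The criterion therefore splits into an interior and a boundary condition, as in Theorem C of [GN].

**Corollary 2.** Let $0<p<q$ and $pq>1$. Problem (1.1) is solvable for all sufficiently small multiples of $(\tau,\tilde\tau,\nu,\tilde\nu)$ if and only if there is $C$ such that, for all compact $E\subset\Omega$ and $F\subset\partial\Omega$,
$$\int_E\delta^\alpha d\tilde\tau+\int_EW_{2,q}(\delta^\alpha\tau)\,\delta^\alpha d\tau\le C\operatorname{Cap}_{2+\frac2p,\,pq}(E),$$
$$\tilde\nu(F)+\int_FW_{2,q}\nu\,d\nu\le C\operatorname{Cap}^{\partial\Omega}_{1-\alpha+\frac2p+\frac{1+\alpha}{pq},\ (pq)'}(F).$$

**Theorem 3.** Let $0<p<q$ and $pq>1$. Suppose that Radon measures $\xi,\eta$ on $\mathbb R^N$ satisfy (1.3) with $C\le c(N,p,q)$. Then $-\Delta u=v^p+\xi$, $-\Delta v=u^q+\eta$ has a nonnegative solution in $\mathbb R^N$.

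The remaining exponents are easier, and we include them for completeness. Part (a) below is essentially Theorem C of [GN], and part (b) slightly sharpens Theorem E. As in [GN], the case $pq=1$ is not treated.

**Proposition 4.**

(a) If $p=q>1$, then (S) is solvable for small multiples of the data if and only if $[\xi+\eta]_{2,p}<\infty$.

(b) If $p\le q$ and $pq<1$, then (S) is solvable if and only if $\mathbb P\xi\in L^q(\delta^\alpha)$.

Section 8 shows that Theorem 1 strictly improves Theorems E and F, and that it is false in general for $p=q$.

**Method and credit.** The measure $\omega$ and the form of the supersolution come from [BY, GN, BNV]. Section 2 adapts standard tools from [HW, COV, KV]. The necessity argument and the near/far splitting follow the pattern of [PV, BNV].

The new steps are Propositions 7 and 9. In [BNV] the iterated potential $I_2[(I_2\gamma)^p]$ is bounded pointwise by a Wolff potential. For $p\ge N/(N-2)$ this fails already for a Dirac mass. Proposition 7 shows that the corresponding bound for the $L^q$ norm holds, up to the boundary, whenever $p<q$ and $pq>1$.

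## 2. Dyadic tools

Write $\mathcal N=N_2$. Then
$$N_2(x,y)\approx|x-y|^{2-N}\max\{|x-y|,\delta(x),\delta(y)\}^{-2\alpha}.$$
So (1.2) and $|\delta(x)-\delta(y)|\le|x-y|$ give $\mathbb P\gamma\approx\delta^\alpha\mathcal N\gamma$. Since $\mathbb Gf=\mathbb P(\delta^\alpha f\,dx)$, it follows that
$$\delta^\alpha(\mathbb P\gamma)^sdx\approx(\mathcal N\gamma)^s\sigma_s,\qquad \delta^\alpha\big(\mathbb G[(\mathbb P\gamma)^p]\big)^qdx\approx T\gamma:=\big(\mathcal N[(\mathcal N\gamma)^p\sigma_p]\big)^q\sigma_q. \tag{2.1}$$
The rest of Sections 2–4 concerns only the kernels $N_\beta$, and is valid for every $\alpha\ge0$.

Since $\Omega$ is $C^2$,
$$\int_{B(x,r)}\delta^a\,dy\approx r^N(r+\delta(x))^a\qquad(a\ge0,\ x\in X,\ r\lesssim D).$$
By Hytönen–Kairema [HK, Theorems 2.2 and 4.1], there are $\varkappa\in(0,1)$ and finitely many systems $\mathcal D^1,\dots,\mathcal D^L$ of Borel "cubes" in $X$ with the following properties.

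- Each system is a nested sequence of partitions of $X$. We start it at a generation equal to $\{X\}$.
- A cube $Q$ of generation $j\geq0$ has size $\ell_Q=\ell_0\varkappa^j$, where $\ell_0\approx D$. It contains a ball, and is contained in a ball, of radius $\approx\ell_Q$.
- Every ball of radius $r\le2D$ lies in a cube $Q$ of one of the systems with $\ell_Q\approx r$.

Below, $\mathcal D$ is any one of these systems. The notation $R\subset Q$ means that $R$ is $Q$ or a descendant of $Q$. The descendants $n$ generations below $Q$ form $\mathcal D_n(Q)$.

Put $\rho_Q=\ell_Q+\sup_Q\delta$. Then $\rho_R\le\rho_Q$ for $R\subset Q$, and
$$|Q|\approx\ell_Q^N,\qquad\sigma_s(Q)\approx\ell_Q^N\rho_Q^{\alpha(s+1)}.$$

For $a,b\in\mathbb R$ and $c>0$ we have
$$\int_0^{2D}r^a(r+\delta(x))^b\gamma(B(x,r))^c\frac{dr}r\approx\sum_{i=1}^L\sum_{Q\in\mathcal D^i}\ell_Q^a\rho_Q^b\gamma(Q)^c\chi_Q(x). \tag{2.2}$$
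For "$\lesssim$", enclose each $B(x,2^{1-j}D)$ in a cube of comparable size. For "$\gtrsim$", integrate over $\operatorname{diam}Q<r<2\operatorname{diam}Q$ for each $Q\ni x$; these intervals have bounded overlap. By Fubini's theorem, $N_\beta\gamma(x)$ is comparable to (2.2) with $(a,b,c)=(\beta-N,-2\alpha,1)$.

We use the coefficients
$$k_Q=\ell_Q^{2-N}\rho_Q^{-2\alpha},\qquad g_Q=\ell_Q^{2-N}\rho_Q^{-\alpha},$$
$$w_s(Q)=\ell_Q^2g_Q^{s-1}\approx k_Q^s\sigma_s(Q),\qquad c_Q^{\beta,s}=(\ell_Q^{\beta s'-N}\rho_Q^{-\alpha})^{s-1}.$$
Note that $c_Q^{2,s}=w_s(Q)$. Since $\mathcal N\gamma\gtrsim\sum_{Q\in\mathcal D}k_Q\gamma(Q)\chi_Q$, for $S\in\mathcal D$ and $s\ge1$ we have
$$\int_S(\mathcal N\gamma)^sd\sigma_s\gtrsim\sum_{Q\subset S}w_s(Q)\gamma(Q)^s. \tag{2.3}$$

We also use the discrete Hardy inequality. If $s\ge1$, $a_j\geq 0$ and $0<d_{j+1}\le\lambda d_j$ with $\lambda<1$, then
$$\sum_{j\ge0}d_j\Big(\sum_{i=0}^ja_i\Big)^s\le(1-\lambda^{1/s})^{-s}\sum_{j\ge0}d_ja_j^s. \tag{2.4}$$
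It follows from $d_j^{1/s}\le\lambda^{(j-i)/s}d_i^{1/s}$ and Young's convolution inequality.

**Lemma 5 (Wolff's inequality).** Let $\beta>0$, $s>1$ and $a_Q=\ell_Q^{\beta-N}\rho_Q^{-2\alpha}\gamma(Q)$. For $S\in\mathcal D$,
$$\int\Big(\sum_{Q\subset S}a_Q\chi_Q\Big)^sd\sigma_s\approx\sum_{Q\subset S}c_Q^{\beta,s}\gamma(Q)^s. \tag{2.5}$$
Moreover,
$$\int(N_\beta\gamma)^sd\sigma_s\approx\mathcal E_{\beta,s}(\gamma)\approx\sum_{Q\in\mathcal D}c_Q^{\beta,s}\gamma(Q)^s. \tag{2.6}$$

*Proof.* We have $a_Q^s\sigma_s(Q)\approx c_Q^{\beta,s}\gamma(Q)^s$, which gives "$\gtrsim$" in (2.5).

For the converse, let $a^*=\sup_{Q\subset S}a_Q\chi_Q$. Since $a_R\sigma_s(R)\approx\ell_R^\beta\rho_R^{\alpha(s-1)}\gamma(R)$, summing a geometric series gives
$$\sum_{R\subset Q}a_R\sigma_s(R)\lesssim a_Q\sigma_s(Q)\le\int_Qa^*d\sigma_s\qquad(Q\subset S).$$
For $f\ge0$, let $f_Q$ be its $\sigma_s$-average on $Q$, and let $Mf$ be the corresponding dyadic maximal function. Apply the last inequality to the maximal cubes $Q\subset S$ with $f_Q>\lambda$. This gives
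$$\sum_{Q\subset S}a_Q\int_Qf\,d\sigma_s=\int_0^\infty\sum_{Q\subset S,\ f_Q>\lambda}a_Q\sigma_s(Q)\,d\lambda\lesssim\int a^*Mf\,d\sigma_s\lesssim\|a^*\|_{L^s(\sigma_s)}\|f\|_{L^{s'}(\sigma_s)}.$$
Duality and $(a^*)^s\le\sum_{Q\subset S} a_Q^s\chi_Q$ prove (2.5).

By (2.2) and (2.5), the first two quantities in (2.6) are comparable to the sum of the third over all $L$ systems. A cube of one system meets boundedly many cubes of the same generation in another, and their coefficients are comparable. Hence the $L$ sums are comparable to each other. ∎

If $\gamma(X)=\infty$, all three terms in (2.6) are infinite, so (2.6) needs no finiteness assumption.

**Lemma 6.** For a finite measure $\gamma$,
$$[\gamma]_{\beta,s}^{s-1}\approx\sup_{E\text{ Borel}}\frac{\mathcal E_{\beta,s}(\gamma_E)}{\gamma(E)}\approx\sup_{S\in\mathcal D}\frac1{\gamma(S)}\sum_{Q\subset S}c_Q^{\beta,s}\gamma(Q)^s .$$

*Proof.* Call the three quantities $C_1,C_2,C_3$, and write $[\gamma]=[\gamma]_{\beta,s}$.

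If $f\geq0$ and $\|f\|_{L^{s'}(\sigma_s)}=1$, the definition of capacity gives $\gamma(\{N_\beta(f\sigma_s)>\lambda\})\le[\gamma]\lambda^{-s'}$. Hence
$$\int f\,N_\beta\gamma_E\,d\sigma_s=\int_EN_\beta(f\sigma_s)\,d\gamma\le\int_0^\infty\min\{\gamma(E),[\gamma]\lambda^{-s'}\}\,d\lambda=s[\gamma]^{1/s'}\gamma(E)^{1/s}.$$
By duality and (2.6), $C_2\lesssim C_1$.

If $N_\beta(f\sigma_s)\ge1$ on $E$, then
$$\gamma(E)\le\int fN_\beta\gamma_E\,d\sigma_s\lesssim\|f\|_{L^{s'}(\sigma_s)}(C_2\gamma(E))^{1/s}.$$
Thus $C_1\lesssim C_2$. Taking $E=S$ and using (2.6) gives $C_3\lesssim C_2$.

Finally, let $M_\gamma$ be the dyadic maximal operator for $\gamma$. Summing over maximal cubes, the sum of $c_Q^{\beta,s}\gamma(Q)^s$ over all $Q$ with $\gamma(Q\cap E)>\lambda\gamma(Q)$ is at most $C_3\,\gamma(\{M_\gamma\chi_E>\lambda\})$. Integrating against $s\lambda^{s-1}d\lambda$ gives
$$\sum_Qc_Q^{\beta,s}\gamma(Q\cap E)^s\le C_3\int(M_\gamma\chi_E)^sd\gamma\lesssim C_3\gamma(E).$$
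So $C_2\lesssim C_3$. ∎

## 3. A Wolff inequality for the iterated potential

In Sections 3–6 we assume $0<p<q$ and $m=pq>1$, so $q>1$. We put $\beta=2+2/p$ and drop the indices $\beta,m$ from $\mathcal E$, $[\cdot]$ and $c_Q$. A direct computation gives
$$c_Q=\ell_Q^{2q+2}g_Q^{m-1}=w_q(Q)\,w_p(Q)^q. \tag{3.1}$$

**Proposition 7.** For every finite measure $\gamma$ and every $S\in\mathcal D$,
$$T\gamma(S)\gtrsim\sum_{Q\subset S}c_Q\gamma(Q)^m,\qquad\text{and}\qquad T\gamma(X)\approx\mathcal E(\gamma).$$

*Proof.* The measure $(\mathcal N\gamma)^p\sigma_p$ gives each cube $Q$ mass $\gtrsim w_p(Q)\gamma(Q)^p$. So the first inequality follows from (2.3) with $s=q$ and from (3.1). It remains to show $T\gamma(X)\lesssim\mathcal E(\gamma)$.

By (2.2) and (2.6), it suffices to fix one system $\mathcal D$, put
$$\zeta=\Big(\sum_{R\in\mathcal D}k_R\gamma(R)\chi_R\Big)^p\sigma_p,$$
and prove that $\sum_{Q\in\mathcal D}w_q(Q)\zeta(Q)^q\lesssim\mathcal E(\gamma)$.

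On $Q$, separate the cubes $R\subset Q$ from the ancestors of $Q$. Use (2.5) if $p>1$, and subadditivity of $t\mapsto t^p$ if $p\le1$. We obtain
$$\zeta(Q)\lesssim\sum_{R\subset Q}w_p(R)\gamma(R)^p+\sigma_p(Q)\Big(\sum_{R\supsetneq Q}k_R\gamma(R)\Big)^p .$$
Let $J$ and $J'$ be the contributions of these two terms to $\sum_Qw_q(Q)\zeta(Q)^q$.

*Ancestors.* Put
$$e_Q=w_q(Q)\sigma_p(Q)^q\approx|Q|\,\ell_Q^{2q}\rho_Q^{\alpha(m+1)}.$$
Then $\sum_{Q\in\mathcal D_n(R)}e_Q\lesssim\varkappa^{2qn}e_R$ and $e_Rk_R^m\approx c_R$. Minkowski's inequality in $\ell^m$ gives
$$(J')^{1/m}\le\sum_{n\ge1}\Big(\sum_R(k_R\gamma(R))^m\sum_{Q\in\mathcal D_n(R)}e_Q\Big)^{1/m}\lesssim\sum_{n\ge1}\varkappa^{2n/p}\,\mathcal E(\gamma)^{1/m}.$$

*Descendants.* Minkowski's inequality in $\ell^q$ gives $J^{1/q}\le\sum_{n\ge0}J_n^{1/q}$, where
$$J_n=\sum_Qw_q(Q)\Big(\sum_{R\in\mathcal D_n(Q)}w_p(R)\gamma(R)^p\Big)^q.$$
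It suffices to prove $J_n\lesssim\varkappa^{\varepsilon n}\mathcal E(\gamma)$ for some $\varepsilon>0$.

*Case $p<1$.* We have
$$\sum_{R\in\mathcal D_n(Q)}g_R^{-1}\lesssim\sum_{R\in\mathcal D_n(Q)}|R|\,\ell_R^{-2}\rho_Q^\alpha\approx\varkappa^{-2n}g_Q^{-1}.$$
By Hölder's inequality,
$$\sum_{R\in\mathcal D_n(Q)}w_p(R)\gamma(R)^p\le\varkappa^{2n}\ell_Q^2\Big(\sum_{R\in\mathcal D_n(Q)}g_R^{-1}\Big)^{1-p}\gamma(Q)^p\lesssim\varkappa^{2pn}w_p(Q)\gamma(Q)^p.$$
By (3.1), $J_n\lesssim\varkappa^{2mn}\mathcal E(\gamma)$.

*Case $p\ge1$.* Put $z_Q=g_Q\gamma(Q)$ and $\Theta_Q=\ell_Q^{2q+2}z_Q^{m-1}$. Then
$$\mathcal E(\gamma)\approx\sum_Q\Theta_Q\gamma(Q),\qquad w_p(R)\gamma(R)^p=\ell_R^2z_R^{p-1}\gamma(R).$$
Apply Hölder's inequality with the weights $\gamma(R)$, whose sum over $\mathcal D_n(Q)$ is $\gamma(Q)$:
$$J_n\le\sum_Q\sum_{R\in\mathcal D_n(Q)}\ell_Q^2z_Q^{q-1}\,\ell_R^{2q}z_R^{m-q}\,\gamma(R).$$
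Let $\theta=\frac{q-1}{m-1}\in(0,1]$. Then
$$\ell_Q^2z_Q^{q-1}\ell_R^{2q}z_R^{m-q}=\Big(\frac{\ell_R}{\ell_Q}\Big)^{\varepsilon}\Theta_Q^\theta\Theta_R^{1-\theta},\qquad\varepsilon=(2q+2)\theta-2=\frac{2q(q-p)}{m-1}.$$
Here $\varepsilon>0$ precisely because $p<q$. Since $\Theta_Q^\theta\Theta_R^{1-\theta}\le\Theta_Q+\Theta_R$,
$$J_n\le\varkappa^{\varepsilon n}\sum_Q\sum_{R\in\mathcal D_n(Q)}(\Theta_Q+\Theta_R)\gamma(R)\le2\varkappa^{\varepsilon n}\sum_Q\Theta_Q\gamma(Q).$$
This completes the proof. ∎

## 4. From energy bounds to pointwise bounds

Fix $x\in\Omega$ and put
$$r_j=2^{1-j}D,\qquad B_j=B(x,r_j),\qquad\rho_j=r_j+\delta(x),\qquad k_j=r_j^{2-N}\rho_j^{-2\alpha}.$$
Then $B_{-1}=B_0=X$, $k_j\approx k_{j-1}$, and
$$\mathcal N\gamma(x)\approx\sum_{j\ge0}k_j\gamma(B_j). \tag{4.1}$$
If $y,z\in B_j$, then $N_2(y,z)\gtrsim k_j$. If $y\in B_j$ and $z\notin B_{j-1}$, then $N_2(y,z)\approx N_2(x,z)$. Hence, for $y\in B_j$,
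$$k_j\gamma(B_j)\lesssim\mathcal N\gamma_{B_j}(y),\qquad\mathcal N\gamma(y)\lesssim\mathcal N\gamma_{B_{j-1}}(y)+b_j,\qquad b_j:=\sum_{i=0}^jk_i\gamma(B_i). \tag{4.2}$$

**Lemma 8.** For every measure $\gamma$ and every $s>1$:

(a) $\displaystyle\mathcal N[(\mathcal N\gamma)^s\sigma_s](x)\lesssim\sum_{j\ge0}k_j\int_{B_j}(\mathcal N\gamma_{B_j})^sd\sigma_s\lesssim\sum_{j\ge0}k_j\,\mathcal E_{2,s}(\gamma_{B_j})$;

(b) $\displaystyle\mathcal N(T\gamma)(x)\lesssim\sum_{j\ge0}k_j\,\mathcal E(\gamma_{B_j})$.

*Proof.* (a) By (4.1) and (4.2), the left side is at most a constant times
$$\sum_jk_j\int_{B_{j-1}}(\mathcal N\gamma_{B_{j-1}})^sd\sigma_s+\sum_jk_j\sigma_s(B_j)\,b_j^s.$$
The first sum has the required form after a shift of index. In the second, $k_j\sigma_s(B_j)\approx r_j^2\rho_j^{\alpha(s-1)}$, and the latter sequence decreases geometrically. So (2.4) lets us replace $b_j$ by $k_j\gamma(B_j)$, and then the first inequality in (4.2) applies. The last inequality in (a) follows from (2.6).

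(b) Apply the first inequality of (a), with $s=q$, to $\zeta=(\mathcal N\gamma)^p\sigma_p$. By (4.2),
$$\zeta_{B_j}\lesssim(\mathcal N\gamma_{B_{j-1}})^p\sigma_p+b_j^p\chi_{B_j}\sigma_p.$$
Therefore
$$\mathcal N(T\gamma)(x)\lesssim\sum_jk_j\,(T\gamma_{B_{j-1}})(X)+\sum_jk_jb_j^m\int_{B_j}\big(\mathcal N[\chi_{B_j}\sigma_p]\big)^qd\sigma_q .$$
Proposition 7 bounds the first sum as required.

For the second, let $y,z\in B_j$. Bound both $\delta(y)$ and $\delta(z)$ by $\max\{|y-z|,\delta(y),\delta(z)\}$, which is $\lesssim\rho_j$. This gives
$$\delta(y)^{\alpha(1+1/q)}N_2(y,z)\,\delta(z)^{\alpha(p+1)}\lesssim|y-z|^{2-N}\rho_j^{\alpha(p+1/q)}.$$
Integrate in $z$, raise to the power $q$, and integrate in $y$. We find that the integral over $B_j$ is $\lesssim r_j^{N+2q}\rho_j^{\alpha(m+1)}$. By (2.4), the second sum is thus at most a constant times
$$\sum_jr_j^{2q+2}\rho_j^{\alpha(m-1)}b_j^m\lesssim\sum_jk_j\cdot r_j^{2q+2}(r_j^{2-N}\rho_j^{-\alpha})^{m-1}\gamma(B_j)^m .$$
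Choose a cube $Q\supset B_j$ with $\ell_Q\approx r_j$. By (3.1), the factor after $k_j$ is comparable to $c_Q\gamma_{B_j}(Q)^m$, which is $\lesssim\mathcal E(\gamma_{B_j})$. ∎

## 5. Proof of Theorem 1, except for $A_2$

**Supersolutions.** Suppose that $\bar u,\bar v$ are finite a.e. and satisfy (S) with "$\ge$". Iterating the right side of (S) from $(0,0)$ gives an increasing sequence bounded by $(\bar u,\bar v)$. Its limit satisfies (S) and lies below every supersolution. The required integrability holds because $\mathbb Gf\gtrsim\delta^\alpha\int f\delta^\alpha dy$. In particular, solvability is preserved when the data decrease.

Replacing $(\xi,\eta)$ by $(t^{1/q}\xi,t\eta)$ multiplies $\omega$, $\omega^\sharp$ and every $A_i$ by $t$. By (2.1) and (2.6), $\omega(X)\approx\omega^\sharp(X)$. If this mass is infinite, all the $A_i$ are infinite. Also $t^*=0$ in that case, because a solution satisfies $u\ge t^{1/q}\mathbb P\xi$. We may therefore assume that $\omega$ is finite.

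**Step 1: $A_1\lesssim1/t^*$.** Let $(u,v)$ solve (S), and put $\Lambda=\eta+\delta^\alpha u^qdx$. This measure is finite, $\Lambda\ge\omega$, and $v=\mathbb P\Lambda$. Since $u\ge\mathbb G[(\mathbb P\Lambda)^p]$, (2.1) gives $T\Lambda\lesssim\Lambda$. By Proposition 7,
$$\sum_{Q\subset S}c_Q\Lambda(Q)^m\lesssim\Lambda(S)\qquad(S\in\mathcal D).$$
Lemma 6 yields
$$[\omega]\le[\Lambda]\lesssim1. \tag{5.1}$$
Applied to the scaled data, this gives $tA_1\lesssim1$ for every $t>0$ for which a solution exists.

**Step 2: $A_4\lesssim A_3\lesssim A_1$.** The second inequality follows from Lemma 6. For the first, Lemma 8(b) and (4.1) give
$$\mathcal N(T\omega)(x)\lesssim A_3^{m-1}\sum_jk_j\omega(B_j)\approx A_3^{m-1}\mathcal N\omega(x). \tag{5.2}$$
Now use (2.1).

**Step 3: $1/t^*\lesssim A_4$.** By scaling, it suffices to solve (S) when $A_4^{m-1}\le2^{-mq}$. Put
$$\bar v=2^q\,\mathbb P\omega,\qquad\bar u=\mathbb P\xi+\mathbb G[\bar v^p].$$
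Since $\mathbb P\omega=\mathbb P\eta+\mathbb G[(\mathbb P\xi)^q]$, we have
$$\mathbb G[\bar u^q]+\mathbb P\eta\le2^{q-1}\mathbb P\omega+2^{q-1}2^{mq}A_4^{m-1}\mathbb P\omega\le\bar v.$$
The function $\bar v$ is finite a.e., and by this inequality so is $\bar u$. Thus $(\bar u,\bar v)$ is a supersolution, and (S) has a minimal solution below it.

Every solution satisfies $u\ge\mathbb P\xi$. Hence $v\ge\mathbb P\omega$ and $u\ge\mathbb P\xi+\mathbb G[(\mathbb P\omega)^p]$. This proves (1.4).

**Step 4: the endpoint.** We have $t^*<\infty$ because $A_1\gtrsim\omega(X)>0$. Suppose $t^*>0$. The minimal solutions $(u_t,v_t)$ increase as $t\uparrow t^*$, and (5.1) bounds $\int u_t^q\delta^\alpha dx$ uniformly. By monotone convergence, the limits satisfy the equations at $t^*$. The limit $u$ lies in $L^q(\delta^\alpha)$, so both limits are finite a.e. They therefore form a solution. ∎

## 6. The measure $\omega^\sharp$

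The functional $[\cdot]$ is monotone and subadditive, so $[\eta+\gamma]\approx[\eta]+[\gamma]$. The next proposition therefore gives $A_1\approx A_2$ and completes the proof of Theorem 1.

**Proposition 9.** Let $\omega_1=(\mathcal N\xi)^q\sigma_q$ and $\omega_2=(W_{2,q}\xi)\,\xi$. Then $[\omega_1]\approx[\omega_2]$.

*Proof.* The two masses are comparable by (2.6), so we may assume both are finite and nonzero.

*Proof that $[\omega_1]\lesssim[\omega_2]$.* For every ball, $\mathcal E_{2,q}(\xi_B)\le\omega_2(B)$. Lemma 8(a) and (4.1) therefore give $\mathbb P\omega_1\le C\,\mathbb P\omega_2$.

Suppose $[\omega_2]<\infty$. By Section 5, (S) is solvable with data $(0,c\,\omega_2/[\omega_2])$. This solution is a supersolution for the data $(0,c\,\omega_1/(C[\omega_2]))$. So (S) is solvable for these data too, and (5.1) gives $[\omega_1]\lesssim[\omega_2]$.

*Proof that $[\omega_2]\lesssim[\omega_1]$.* Both sides are homogeneous of degree $q$ in $\xi$, so we may assume $[\omega_1]=1$. Fix a system $\mathcal D$ and put
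$$y_Q=\ell_Q^2(g_Q\xi(Q))^{q-1},\qquad H_Q=\sum_{R\supset Q}y_R,\qquad\pi=\Big(\sum_{Q\in\mathcal D}y_Q\chi_Q\Big)\xi .$$
By (2.2), $\omega_2$ is comparable to the sum of the measures $\pi$ over the $L$ systems. It suffices to show $[\pi]\lesssim1$.

We have $\pi(Q)=H_Q\xi(Q)+\sum_{R\subsetneq Q}y_R\xi(R)$ and $y_R\xi(R)=w_q(R)\xi(R)^q$. So (2.3) gives
$$y_Q\xi(Q)\lesssim\omega_1(Q),\qquad H_Q\xi(Q)\le\pi(Q)\lesssim H_Q\xi(Q)+\omega_1(Q). \tag{6.1}$$
By Lemma 6,
$$\sum_{Q\subset S}c_Q\omega_1(Q)^m\lesssim\omega_1(S),\qquad\text{and in particular}\quad c_Q\omega_1(Q)^{m-1}\lesssim1. \tag{6.2}$$
Define
$$a=m+\frac{m-1}{q-1}>1,\qquad e=\frac{2q(q-p)}{q-1}>0.$$
By (3.1), $c_Q\xi(Q)^{m-1}=\ell_Q^e\,y_Q^{a-m}$. Hence (6.1) and (6.2) imply
$$\sum_{Q\subset S}\ell_Q^e\,y_Q^a\,\xi(Q)\lesssim\omega_1(S),\qquad\ell_Q^e\,y_Q^{a-1}\lesssim1. \tag{6.3}$$
The second bound says $y_R\lesssim\ell_R^{-e/(a-1)}$. Summing this geometric series over $R\supset S$ gives $\ell_S^eH_S^{a-1}\lesssim1$.

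For $x\in S$, apply (2.4) along the chain of cubes $Q\subset S$ containing $x$, with weights $\ell_Q^e$ and first term $H_S$:
$$\sum_{x\in Q\subset S}\ell_Q^eH_Q^a\lesssim\ell_S^eH_S^a+\sum_{x\in Q\subset S}\ell_Q^ey_Q^a\lesssim H_S+\sum_{x\in Q\subset S}\ell_Q^ey_Q^a .$$
Integrate over $S$ against $\xi$. Using $y_Q\le H_Q$, (6.3) and (6.1), we get
$$\sum_{Q\subset S}c_Q(H_Q\xi(Q))^m\le\sum_{Q\subset S}\ell_Q^eH_Q^a\,\xi(Q)\lesssim H_S\xi(S)+\omega_1(S)\le\pi(S)+\omega_1(S).$$
Together with (6.1) and (6.2), this shows that the finite measure $\gamma=\pi+\omega_1$ satisfies $\sum_{Q\subset S}c_Q\gamma(Q)^m\lesssim\gamma(S)$ for all $S\in\mathcal D$. By Lemma 6, $[\pi]\le[\gamma]\lesssim1$. ∎

## 7. The remaining proofs

We first record a simple case. If $\beta s'>N+\alpha$, the definition of $W_{\beta,s}$ and Lemma 6 give
$$W_{\beta,s}\gamma\lesssim\gamma(X)^{s-1},\qquad[\gamma]_{\beta,s}\approx\gamma(X). \tag{7.1}$$
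For the exponents of Theorem 1, $\beta m'=\frac{2q(p+1)}{pq-1}$.

**Proof of Corollary 2.** The measure $\omega$ is comparable to the sum of the two measures built in the same way from $(\delta^\alpha\tau,\delta^\alpha\tilde\tau)$ and from $(\nu,\tilde\nu)$. Apply $A_1\approx A_2$ to each pair. By inner regularity it suffices to test compact sets. It remains to show that, for compact $F\subset\partial\Omega$,
$$\operatorname{Cap}_{\beta,m}(F)\approx\operatorname{Cap}^{\partial\Omega}_{\vartheta,m'}(F),\qquad\vartheta=\beta-\frac{1+\alpha}{m'}=1-\alpha+\frac2p+\frac{1+\alpha}{pq}.$$
A comparison of this kind appears in [BHNV].

If $\vartheta m'>N-1$, that is, if $\beta m'>N+\alpha$, then both capacities are $\approx1$ on nonempty sets.

Suppose $\vartheta m'\le N-1$. By subadditivity we may assume that $F$ lies in a fixed compact part of one bi-Lipschitz chart $\Phi$. For $\gamma$ carried by $F$,
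$$\mathcal E_{\beta,m}(\gamma)=\int\!\!\int_0^{2D}\Big(\frac{\gamma(B(x,r))}{r^{N-1-\vartheta m'}}\Big)^{m-1}\frac{dr}r\,d\gamma(x).$$
By the Hedberg–Wolff inequality in $\mathbb R^{N-1}$ ([HW], [AH, §4.5]), this is comparable to $\|G_\vartheta*\Phi_*\gamma\|_{L^m}^m$, where $G_\vartheta$ is the Bessel kernel. By (2.6) it is also comparable to $\|N_\beta\gamma\|_{L^m(\sigma_m)}^m$.

By the dual formula [AH, Theorem 2.5.1], the $1/m'$-th power of each capacity is the supremum of $\gamma(F)$ over measures on $F$ for which the respective norm is at most one. So the capacities are comparable. ∎

**Proof of Theorem 3.** If $\beta m'\ge N$, the Riesz capacity vanishes, so the data are zero. Assume $\beta m'<N$. Put $\omega=\eta+(I_2\xi)^qdx$, and let $A$ be the constant in (1.3).

Use Sections 2–4 with $\alpha=0$ and with the unit ball $U$ as domain. There $\mathcal N\approx I_2$ and $N_\beta\lesssim I_\beta$. Hence $\operatorname{Cap}_{I_\beta,m'}\lesssim\operatorname{Cap}_{\beta,m}$ and $[\omega_U]\lesssim A$. Lemmas 6 and 8(b) give, as in (5.2),
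$$I_2\Big[\chi_U\big(I_2[\chi_U(I_2\omega_U)^p]\big)^q\Big]\le C(N,p,q)A^{m-1}I_2\omega\quad\text{in }U.$$

The measure $E\mapsto R^{\beta m'-N}\omega(RE)$ satisfies the same capacity bound as $\omega$. Its Newtonian potential is $R^bI_2\omega(R\,\cdot)$, where $b=\beta m'-2$ satisfies $(bp-2)q-2=b$. So the last inequality holds with the same constant when $U$ is replaced by $RU$. Letting $R\to\infty$ gives
$$I_2\big[(I_2[(I_2\omega)^p])^q\big]\le CA^{m-1}I_2\omega\quad\text{in }\mathbb R^N.$$
Also $I_2\omega<\infty$ a.e., because $\omega(RU)\lesssim AR^{N-\beta m'}$ and $\beta m'>2$.

For small $A$, Step 3 of Section 5 now gives a.e. finite solutions of $u=I_2[v^p]+I_2\xi$, $v=I_2[u^q]+I_2\eta$. They solve the system in the sense of distributions. ∎

**Proof of Proposition 4.** (a) Put $\gamma=\xi+\eta$. If $(u,v)$ solves (S), then $u+v=\mathbb P\Lambda$ with $\Lambda=\gamma+\delta^\alpha(u^p+v^p)dx$. Hence $(\mathcal N\Lambda)^p\sigma_p\lesssim\Lambda$. By (2.3) and Lemma 6, $[\gamma]_{2,p}\le[\Lambda]_{2,p}\lesssim1$.

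Conversely, Lemma 8(a), which involves only the exponent $s$, and Lemma 6 give $\mathbb G[(\mathbb P\gamma)^p]\lesssim[\gamma]_{2,p}^{p-1}\mathbb P\gamma$. So $\bar u=\bar v=2\mathbb P\gamma$ is a supersolution when $[\gamma]_{2,p}$ is small.

(b) Necessity follows from $u\ge\mathbb P\xi$. For sufficiency, note that $p\le q<1/p$. Choose $q_1>1/p$ so close to $1/p$ that $\frac{2q_1(p+1)}{pq_1-1}>N+\alpha$. Hölder's inequality, Proposition 7 for the pair $(p,q_1)$, and (7.1) give
$$\|\mathbb G[(\mathbb P\gamma)^p]\|_{L^q(\delta^\alpha)}\lesssim\gamma(X)^p\quad\text{for every finite }\gamma.$$
Define increasing sequences by $u_0=0$, $v_n=\mathbb P\eta+\mathbb G[u_n^q]$ and $u_{n+1}=\mathbb P\xi+\mathbb G[v_n^p]$. The numbers $M_n=\int u_n^q\delta^\alpha dx$ satisfy $M_{n+1}\le C(1+M_n^{pq})$, with $C$ depending on the data. They are bounded because $pq<1$. The limits therefore solve (S). ∎

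## 8. Comparison and sharpness

**Theorem E of [GN].** For $pq>1$, its hypothesis on the exponents is equivalent to $\beta m'>N+\alpha$. In that range, by (7.1), Theorem 1 says that small multiples of the data are admissible exactly when $\mathbb P\xi\in L^q(\delta^\alpha)$. So Theorem E is the case in which all points have uniformly positive capacity, and its assumption $\mathbb K\tilde\nu\in L^q(\delta^\alpha)$ is not needed.

**Theorem F of [GN].** Let $\gamma$ be a measure on $\partial\Omega$ with $\gamma(B(x,r))\approx h(r)$ for $x\in\operatorname{supp}\gamma$ and $r\le2D$. On the support, $W_{\beta,s}\gamma$ is either bounded or identically infinite. By Lemma 6,
$$[\gamma]_{\beta,s}<\infty\iff\int_0^{2D}\big(h(r)\,r^{\beta s'-N-\alpha}\big)^{s-1}\frac{dr}r<\infty. \tag{8.1}$$
Take $1<p<q$, $h(r)=r^d$ and $\tilde\nu=\gamma$, with all other data zero. Small multiples of $\tilde\nu$ are admissible if and only if
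$$d>N+\alpha-\frac{2q(p+1)}{pq-1}.$$
Theorem F requires $d>N+\alpha-\frac{2q}{q-1}$, and this threshold is strictly larger whenever $p<q$.

For example, let $\Omega$ be a ball in $\mathbb R^3$, with $\mu=\frac3{16}$, $p=3$ and $q=5$. The exact condition is $d>\frac{25}{28}$. Theorem F needs $d>\frac54$, and Theorem E does not apply. In particular, a small multiple of arclength on a boundary circle is admissible, and neither theorem covers it.

**The hypothesis $p<q$ is needed.** Let $p=q>\frac{N+\alpha}{N+\alpha-2}$, so that $d=N+\alpha-2p'$ lies in $(0,N-1)$. Take
$$h(r)=r^d\big(\log(4D/r)\big)^{-1/(p-1)}.$$
A measure $\gamma$ with this growth is the natural measure on a Cantor set in a boundary chart. At stage $k$ one keeps $2^{(N-1)k}$ corner cubes of side $l_k$, where $h(l_k)=2^{-(N-1)k}h(l_0)$. This is possible for small $l_0$, since then all the ratios $l_{k+1}/l_k$ are close to $2^{-(N-1)/d}<\frac12$.

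Both $(\beta,s)=(2+2/p,\,p^2)$ and $(\beta,s)=(2,p)$ have $\beta s'=2p'$. The integrand in (8.1) is $(\log(4D/r))^{-(p+1)}$ in the first case and $(\log(4D/r))^{-1}$ in the second. Thus $[\gamma]_{2+2/p,\,p^2}<\infty$, while $[\gamma]_{2,p}=\infty$. By Proposition 4(a), (S) has no solution with data $(0,t\gamma)$ for any $t>0$. So the capacity that governs the system changes on the diagonal $p=q$.

## References

[AH] D. R. Adams, L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.

[BHNV] M.-F. Bidaut-Véron, G. Hoang, Q.-H. Nguyen, L. Véron, An elliptic semilinear equation with source term and boundary measure data: the supercritical case, *J. Funct. Anal.* 269 (2015); arXiv:1412.5044.

[BMN] M. Bhakta, D. Mukherjee, P.-T. Nguyen, Multiplicity and uniqueness for Lane–Emden equations and systems with Hardy potential and measure data, *J. Differential Equations* (2021).

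[BN] M. Bhakta, P.-T. Nguyen, On the existence and multiplicity of solutions to fractional Lane–Emden elliptic systems involving measures, arXiv:1809.07909.

[BNV] M.-F. Bidaut-Véron, Q.-H. Nguyen, L. Véron, Quasilinear and Hessian Lane–Emden type systems with measure data, *Potential Anal.* (2020); arXiv:1705.08136.

[BY] M.-F. Bidaut-Véron, C. Yarur, Semilinear elliptic equations and systems with measure data: existence and a priori estimates, *Adv. Differential Equations* 7 (2002), 257–296.

[COV] C. Cascante, J. M. Ortega, I. E. Verbitsky, Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels, *Indiana Univ. Math. J.* 53 (2004).

[GN] K. T. Gkikas, P.-T. Nguyen, On the existence of weak solutions of semilinear elliptic equations and systems with Hardy potentials, arXiv:1609.06671.

[HK] T. Hytönen, A. Kairema, Systems of dyadic cubes in a doubling metric space, *Colloq. Math.* 126 (2012); arXiv:1012.1985.

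[HW] L. I. Hedberg, T. H. Wolff, Thin sets in nonlinear potential theory, *Ann. Inst. Fourier* 33 (1983).

[KV] N. J. Kalton, I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, *Trans. Amer. Math. Soc.* 351 (1999), 3441–3497.

[PV] N. C. Phuc, I. E. Verbitsky, Quasilinear and Hessian equations of Lane–Emden type, *Ann. of Math.* 168 (2008); arXiv:math/0501483.
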